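\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Stable complete segregation]{Stable complete segregation in the SKT model on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that cross-diffusion can divide any habitat into two territories in a stable way. On every bounded smooth domain of any dimension, and for all Lotka-Volterra coefficients, the Dirichlet problem for the Shigesada-Kawasaki-Teramoto model has, for suitable diffusion coefficients, linearly stable positive steady-states which tend to complete segregation. For the Neumann problem, apart from borderline coefficients, the same is true if and only if the competition is not weak. The boundary between the territories solves a free boundary problem which couples its mean curvature to its single layer potential. We show that stable solutions of this limiting problem generate stable steady-states, and we construct a stable solution in each domain.
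\end{abstract}

\keywords{cross-diffusion, competition model, complete segregation, stability, limiting system, free boundary problem, transition layer}
\maketitle

\section{Introduction}
We study steady-states of the competition model
\begin{equation}\label{SKT}
\begin{cases}
u_{t}=\Delta[(d_{1}+\alpha v)u]+u(a_{1}-b_{1}u-c_{1}v)\quad&\mbox{in }\Omega\times(0,\infty),\\
v_{t}=\Delta[(d_{2}+\beta u)v]+v(a_{2}-b_{2}u-c_{2}v)\quad&\mbox{in }\Omega\times(0,\infty),
\end{cases}
\end{equation}
under one of the boundary conditions
$$
{\rm (D)}\quad u=v=0\ \mbox{ on }\partial\Omega,\qquad\qquad
{\rm (N)}\quad \partial_{\nu}u=\partial_{\nu}v=0\ \mbox{ on }\partial\Omega .
$$
The habitat $\Omega\subset\R^{N}$ is a bounded smooth domain, or an interval when $N=1$. The unknowns are the densities of two species, and $a_i,b_i,c_i,d_i$ are positive constants. The cross-diffusion coefficients $\alpha,\beta\ge0$ measure how strongly each species avoids the other. Shigesada, Kawasaki and Teramoto \cite{SKT} introduced such terms to explain why competitors are often found in separate territories. Global solvability of the Neumann problem has recently been established in \cite{BGZ}. Our subject is the original question: does the model have \emph{stable} states in which the species occupy separate territories?

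Random diffusion alone does not suffice. If $\alpha=\beta=0$ and $\Omega$ is convex, every nonconstant steady-state under (N) is unstable, by Kishimoto and Weinberger \cite{KW}. The stable patterns of Matano and Mimura \cite{MM} for $\alpha=\beta=0$ rely on a habitat which is far from convex.

With cross-diffusion, many nonconstant steady-states exist, as Lou and Ni \cite{LN1,LN2} showed. Their stability is known in special situations. Layered solutions on an interval were constructed in \cite{MNTT} and their stability was analyzed in \cite{Ka}. Spikes were studied in \cite{KoW}, and branches bifurcating from the constant state in \cite{BKS}. Stable solutions with $d_{2}$ close to a critical value were found in \cite{NWX} for $N=1$ and in \cite{LNY} for some higher-dimensional domains; in these the species $v$ is uniformly small. We refer to \cite{KuW} for a recent account and for further unstable branches.

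When both $\alpha$ and $\beta$ tend to infinity, the Neumann problem generically leads to \emph{incomplete} segregation, $uv\to{\rm const.}>0$, by Kuto \cite{Ku}. Inoue, Kuto and Sato \cite{IKS} discovered that the Dirichlet problem allows \emph{complete} segregation, $uv\to0$, and they constructed such solutions on an interval. Kuto and Sato \cite{KS} then proved that all these solutions are unstable, with Morse index equal to the number of interfaces. To our knowledge, stable complete segregation has not been established in any convex habitat, even in an interval.

This paper shows that it occurs in \emph{every} habitat (Theorem \ref{main}). Under (D) there is no restriction on $a_i,b_i,c_i$. Under (N), borderline cases aside, the only obstruction is weak competition. The result thus covers kinetics for which one species would always exclude the other without cross-diffusion. It also applies to the very system studied in \cite{IKS,KS} (Corollary \ref{cor}).

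We keep $\alpha,\beta$ of order one and let $d_1,d_2$ be of order $\eps^{2}$. The difference of the suitably scaled densities then has a transition layer along a hypersurface $\Gamma$. Their product is only of order $\eps$. After division by $\eps$ it converges to a multiple of the single layer potential $\zeta$ of $\Gamma$, and $\zeta$ acts on the layer at the same order as the curvature. The strength of this feedback contains a term proportional to $(a_{1}/d_{1}-a_{2}/d_{2})\,\eps^2|\log\eps|$. A slight change of $d_{1}/d_{2}$ therefore gives it any desired size and sign, whatever the kinetics.

The use of the difference of the densities as an unknown is taken from \cite{Ku,IKS}. The construction of the layer follows the reduction method for the Allen-Cahn equation (e.g., \cite{PR}). The stability proof uses a spectral lower bound of the type in \cite{Ch} and the second inner variation as in \cite{Le}. Reducing the critical eigenvalues to a problem on the interface is in the spirit of \cite{NF}.

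Section 2 states the results. Section 3 treats the limiting free boundary problem. Section 4 constructs the steady-states, and Section 5 proves their stability. Section 6 completes the proofs.

Throughout, $\cH$ denotes $H^{1}_{0}(\Omega)$ under (D) and $H^{1}(\Omega)$ under (N). We write $\|\cdot\|$ for an $L^{2}$ norm and $d(x)={\rm dist}(x,\partial\Omega)$, and we fix $p=4N$. The symbols $\lesssim$ and $\asymp$ hide constants independent of the small parameter. When $N=1$, a hypersurface is a finite set and all tangential derivatives and curvatures are zero.

\section{Main results}
Set
$$
k_{+}:=\frac{a_{1}b_{2}}{a_{2}b_{1}}-1,\qquad k_{-}:=\frac{a_{2}c_{1}}{a_{1}c_{2}}-1 .
$$
The competition is \emph{strong} if both numbers are positive and \emph{weak} if both are negative. If their signs differ, one species excludes the other in the kinetic system.

A \emph{partition} is a decomposition $\Omega=\Omega_{+}\cup\Gamma\cup\Omega_{-}$ into nonempty open sets $\Omega_\pm$ and a smooth compact hypersurface $\Gamma=\Omega\cap\partial\Omega_{+}=\Omega\cap\partial\Omega_{-}$. Let $(u_{\eps},v_{\eps})$ be positive steady-states of \eqref{SKT}, with fixed $a_i,b_i,c_i$ and with diffusion coefficients depending on $\eps$. We call this family \emph{completely segregating} if, for some partition and as $\eps\to0$,
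\begin{equation}\label{seg}
\begin{gathered}
\max u_{\eps}v_{\eps}\to0,\qquad
\limsup\,\max u_{\eps}\le \frac{a_{1}}{b_{1}},\qquad
\limsup\,\max v_{\eps}\le \frac{a_{2}}{c_{2}},\\
(u_{\eps},v_{\eps})\to
\begin{cases}(a_{1}/b_{1},\,0)&\mbox{locally uniformly in }\Omega_{+},\\
(0,\,a_{2}/c_{2})&\mbox{locally uniformly in }\Omega_{-}.\end{cases}
\end{gathered}
\end{equation}
A steady-state is \emph{linearly stable} if all eigenvalues of the linearization of \eqref{SKT} have negative real part. Since \eqref{SKT} is normally parabolic \cite{Am}, such a state is exponentially asymptotically stable in $W^{2,p}(\Omega)^2$ \cite[Theorem 9.1.2]{Lu}.

\begin{thm}\label{main}
Let $\Omega\subset\R^{N}$, $N\ge1$, be any bounded smooth domain, and let $a_{i},b_{i},c_{i}$ be any positive constants.
\begin{enumerate}[{\rm (i)}]
\item Under {\rm (D)}, there is a completely segregating family of linearly stable positive steady-states. Along it $d_{i}/\eps^{2}\to a_{i}$, and $\alpha,\beta$ converge to positive limits.
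\item Under {\rm (N)}, the same holds if $k_{+}k_{-}\neq0$ and $\max\{k_{+},k_{-}\}>0$.
\item Under {\rm (N)}, if $k_{+}<0$ and $k_{-}<0$, there is no completely segregating family, stable or not, for any choice of $d_{i}>0$ and $\alpha,\beta\ge0$.
\end{enumerate}
\end{thm}

Next we describe the limiting system. Let $\Theta$ be the odd increasing solution of $\Theta''+\Theta(1-|\Theta|)=0$ with $\Theta(\pm\infty)=\pm1$, and put
$$
q:=\Theta'(0)=1/\sqrt3,\qquad \sigma:=\int_{\R}\Theta'^{\,2}.
$$
For a partition, let $n$ be the unit normal of $\Gamma$ pointing into $\Omega_{+}$. Let $H=\dv_\Gamma n$, let $\II$ be the second fundamental form, and let $\delta_\Gamma$ be the surface measure. Given real constants $\kappa_{\pm},\mu,K$, put $\kappa=\kappa_{\pm}$ on $\Omega_{\pm}$ and consider
\begin{equation}\label{FB}
\begin{cases}
-\Delta\zeta+\kappa\zeta=q\,\delta_{\Gamma}\quad&\mbox{in }\Omega,\\
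\sigma H+\mu+K\zeta=0&\mbox{on }\Gamma,
\end{cases}
\end{equation}
with $\zeta=0$ or $\partial_{\nu}\zeta=0$ on $\partial\Omega$, according as (D) or (N) is imposed. We always require $-\Delta+\kappa$ to be coercive on $\cH$. Then $\zeta$ is determined by the partition and is positive in $\Omega$.

For small $h\in C^{1}(\Gamma)$, let $\zeta_{h}$ solve the first equation for the partition with interface $\Gamma_{h}=\{y+h(y)n(y):y\in\Gamma\}$. Define
$$
\cT(h)(y):=\zeta_{h}(y+h(y)n(y)),\qquad \cN:=\cT'(0),\qquad
\cL:=-\sigma(\Delta_{\Gamma}+|\II|^{2})+K\cN .
$$
Thus $\cL$ is the linearization of the second equation. We call a solution of \eqref{FB} \emph{stable} if all eigenvalues of $\cL$ have positive real part.

\begin{thm}\label{pert}
Let $\gamma>0$, and let $(\Gamma,\zeta)$ be a stable solution of \eqref{FB} with $\kappa_{\pm}=k_{\pm}/\gamma$. Under {\rm (D)}, assume in addition that
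\begin{equation}\label{extra}
a_{1}\le a_{2},\qquad \partial\Omega\subset\partial\Omega_{+},\qquad |\partial_{\nu}\zeta|<2q\ \mbox{ on }\partial\Omega .
\end{equation}
Define $A$, $\rho>0$ and the diffusion coefficients by
\begin{equation}\label{coef}
\begin{gathered}
A=1+\frac{\gamma K-2(k_{+}-k_{-})}{|\log\eps|},\qquad A\rho^{2}=1+6\mu\eps,\\
d_{1}=\frac{a_{1}\eps^{2}}{A},\qquad d_{2}=a_{2}\eps^{2},\qquad
\alpha=\frac{\gamma a_{1}c_{2}}{Aa_{2}},\qquad \beta=\frac{\gamma\rho a_{2}b_{1}}{a_{1}} .
\end{gathered}
\end{equation}
Then, for all small $\eps>0$, \eqref{SKT} has a linearly stable positive steady-state $(u_\eps,v_\eps)$. These satisfy \eqref{seg} for the given partition, and $\eps^{-1}u_{\eps}v_{\eps}\to a_{1}a_{2}\zeta/(\gamma b_{1}c_{2})$ uniformly in $\overline\Omega$.
\end{thm}

The following result supplies stable interfaces. In its proof, $\Omega_{+}$ is a collar along $\partial\Omega$. The collar is thin, but it does not depend on $\eps$.

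\begin{thm}\label{collar}
Let $\Omega$ be any bounded smooth domain.
\begin{enumerate}[{\rm (i)}]
\item Under {\rm (D)} with $\kappa_{\pm}=0$, there are $\mu,K$ for which \eqref{FB} has a stable solution with $\partial\Omega\subset\partial\Omega_{+}$ and $|\partial_{\nu}\zeta|<2q$. The same is true for some $\kappa_{\pm}>0$, some $\mu$, and $K=2(\kappa_{+}-\kappa_{-})$.
\item Under {\rm (N)}, if $k_{-}>0$ and $k_{+}\ne0$, there are $\gamma>0$, $\mu$, $K$ for which \eqref{FB} with $\kappa_{\pm}=k_{\pm}/\gamma$ has a stable solution.
\end{enumerate}
\end{thm}

Finally, consider the system of \cite{IKS,KS}, in which both species have the same diffusion and growth rates:
\begin{equation}\label{equal}
\begin{cases}
u_t=\Delta[(1+\alpha v)u]+u(a-b_{1}u-c_{1}v),\\
v_t=\Delta[(1+\alpha u)v]+v(a-b_{2}u-c_{2}v),
\end{cases}
\qquad u=v=0\ \mbox{ on }\partial\Omega .
\end{equation}
The instability in \cite{KS} concerns $\alpha\to\infty$ with $a$ fixed. For large $a$ the outcome can be the opposite.

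\begin{cor}\label{cor}
For every $\Omega$ and $\alpha>0$ there are $k_{\pm}>0$, $\mu\in\R$ and a partition with the following property. For all large $a$, the system \eqref{equal} with
$$
b_{1}=(1+6\mu a^{-1/2})^{-1/2},\quad c_{1}=1+k_{-},\quad b_{2}=(1+k_{+})b_{1},\quad c_{2}=1
$$
has a linearly stable positive steady-state $(u,v)$. As $a\to\infty$, $uv/a^{2}\to0$ uniformly, and $(u,v)/a$ converges locally uniformly to $(1,0)$ in $\Omega_{+}$ and to $(0,1)$ in $\Omega_{-}$.
\end{cor}

\section{The limiting free boundary problem}
\subsection{Linearization and persistence}
From now on $t$ is the signed distance to $\Gamma$, positive in $\Omega_{+}$, and a dot denotes the time derivative. We write $x=y+tn(y)$ with $y\in\Gamma$, and regard functions on $\Gamma$ as functions of $x$ independent of $t$. We use $n=\nabla t$, $H_{t}=\Delta t$ and $dx=J\,dy\,dt$, and $\nabla_{\parallel}$ is the part of $\nabla$ orthogonal to $n$. Recall that $\partial_{t}H_{t}=-|\nabla^{2}t|^{2}$.

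Fix a small $\delta_{0}>0$ such that $t$ is smooth in the \emph{tube} $\{|t|<4\delta_{0}\}$, $d$ is smooth in $\{d<4\delta_{0}\}$, and these sets are disjoint. Let $\chi$ be an even cut-off function, equal to $1$ on $[-\delta_{0},\delta_{0}]$ and supported in $(-2\delta_{0},2\delta_{0})$. For $\eta\in C^1(\Gamma)$ put $X_{\eta}=\eta\chi(t)n$ and $S_{\eta}=\nabla X_{\eta}+\nabla X_{\eta}^{T}$. Then
\begin{equation}\label{S}
S_{\eta}=\chi\,(n\otimes\nabla\eta+\nabla\eta\otimes n)+2\eta(\chi\nabla^{2}t+\chi' n\otimes n),\qquad
\dv X_{\eta}=\eta(\chi H_{t}+\chi').
\end{equation}
Define
$$
\cC_{\eta}(P,\xi):=\int_{\Omega}S_{\eta}\nabla P\cdot\nabla\xi+(\nabla\dv X_{\eta}\cdot\nabla P)\,\xi .
$$
For smooth $P$, the product rule gives
\begin{equation}\label{comm}
\langle\Delta(X_{\eta}\cdot\nabla P)-X_{\eta}\cdot\nabla\Delta P,\ \xi\rangle=-\cC_{\eta}(P,\xi).
\end{equation}

\begin{lem}\label{Tlem}
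The map $\cT$ is analytic from a neighborhood of $0$ in $C^{1}(\Gamma)$ to $C(\Gamma)$, jointly with $\kappa_{\pm}$. Moreover $\|\zeta_{h}\|_{W^{1,p}}\lesssim1$ and $\|\zeta_{h}-\zeta\|_{\infty}\lesssim\|h\|_{C^{1}}$. The function $\cN\eta$ is the trace on $\Gamma$ of the solution $\zeta'\in\cH$ of
\begin{equation}\label{N}
\int_{\Omega}\nabla\zeta'\cdot\nabla\xi+\kappa\zeta'\xi=\cC_{\eta}(\zeta,\xi)\qquad(\xi\in\cH).
\end{equation}
\end{lem}

\begin{proof}
Pull the equation for $\zeta_{h}$ back by $x\mapsto x+X_{h}(x)$. This gives a divergence form equation for the fixed partition. Its coefficients and its surface density depend analytically on $(h,\nabla h)$. For $h=0$ the operator is an isomorphism from $W^{1,p}$ onto $W^{-1,p}$, with the boundary condition understood. A Neumann series gives the analyticity. By the Schauder theory for transmission problems \cite{LU}, $\zeta$ is smooth up to $\Gamma$ from either side. In particular it is Lipschitz, and the bounds follow.

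Differentiation of the pulled-back equation at $h=0$ gives, with $X=X_\eta$,
$$
\int\nabla\zeta'\cdot\nabla\xi+\kappa\zeta'\xi+\int(\dv X\,I-S_{\eta})\nabla\zeta\cdot\nabla\xi+\kappa\zeta\xi\dv X=q\int_{\Gamma}\xi\dv X .
$$
Subtracting the equation for $\zeta$ tested with $\xi\dv X$, we obtain \eqref{N}.
\end{proof}

By \eqref{N}, $\cN$ is bounded from $W^{1,j}(\Gamma)$ to $L^{j}(\Gamma)$ for $1<j<\infty$. Hence $\cL:W^{2,p}(\Gamma)\to L^{p}(\Gamma)$ is Fredholm of index zero, and its $H^{1}$ eigenfunctions belong to $W^{2,p}$.

\begin{lem}\label{persist}
Let $\Gamma$ be a stable solution of \eqref{FB}. Suppose that $\kappa^{\eps}_{\pm}\to\kappa_{\pm}$ and that $\Phi_{\eps}(\zeta)\to\mu+K\zeta$ in $C^{\infty}_{\rm loc}(0,\infty)$. For small $\eps$, the problem with $\kappa^{\eps}$ and the condition $\sigma H+\Phi_{\eps}(\zeta)=0$ has a solution, which converges smoothly to $\Gamma$. Its linearization has no eigenvalue with nonpositive real part, and has a uniformly bounded inverse from $L^{p}$ to $W^{2,p}$.
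\end{lem}

\begin{proof}
The implicit function theorem gives an interface $\Gamma_{h}$ with $h\to0$ in $W^{2,p}(\Gamma)$. Schauder estimates, applied alternately to the curvature equation and to the transmission problem, give smooth convergence. The linearizations therefore converge to $\cL$, which gives the bound on the inverses. Since $|\langle\cN\eta,\bar\eta\rangle|\lesssim\|\eta\|_{H^{1}}\|\eta\|$, eigenvalues with nonpositive real part would stay bounded, and so would their normalized eigenfunctions in $H^{1}$. A limit would contradict the stability of $\Gamma$.
\end{proof}

\subsection{A stable interface in an arbitrary domain}
\begin{proof}[Proof of Theorem \ref{collar}]
Dilation by the factor $1/\ell$ changes $(\kappa,\mu,K)$ into $(\ell^{2}\kappa,\ell\mu,\ell^{2}K)$. It multiplies $\cL$ by $\ell^{2}$ and preserves $\partial_{\nu}\zeta$. We may thus work in $\Omega/\ell$ with $\ell\to0$. The boundary now has curvature $O(\ell)$. As reference partition we take $\Gamma=\{d=1\}$ and $\Omega_{+}=\{d<1\}$, with $\delta_0=1/8$. Under (D) we allow any $\kappa_{\pm}\in[0,\ell^{1/2}]$. Under (N) we take $\kappa_{\pm}=k_{\pm}/\gamma'$ with a large $\gamma'$ independent of $\ell$.

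\emph{Step 1: the flat problem.} On the half-line, place the interface at a point $b$ near $1$. Let $\kappa=\kappa_{+}$ on $(0,b)$ and $\kappa=\kappa_{-}$ on $(b,\infty)$ under (N), and let $\kappa=0$ under (D). The bounded solution of $-\zeta''+\kappa\zeta=q\delta_{b}$ takes at $b$ the value
$$
\mathsf z(b)=qb\quad\mbox{under (D)},\qquad
\mathsf z(b)=\frac{q}{\sqrt{\kappa_{-}}+\sqrt{\kappa_{+}}\tanh(\sqrt{\kappa_{+}}\,b)}\quad\mbox{under (N)}.
$$
In both cases $n_{0}:=\mathsf z'(1)\ne0$; under (N) this uses $k_{+}\ne0$.

Under (N), $k_{-}>0$ and $\gamma'$ is large, so $-\partial^{2}+\kappa$ is positive definite. Hence the bounded solution of $-\mathsf B''+\kappa\mathsf B=2$, $\mathsf B'(0)=0$, has a positive infimum. It converges exponentially at infinity.

The corresponding problem in a half-space has no other bounded solution. Under (D) this follows from reflection and Liouville's theorem. Under (N), compare the difference of two solutions with small multiples of $\mathsf B(x_{N})(1+\delta^{2}|x|^{2})^{1/2}$. For small $\delta>0$ this is an unbounded strict supersolution.

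\emph{Step 2: a uniform estimate.} Let the subscript ${\rm ul}$ indicate the supremum of a norm over unit balls. We claim that $-\Delta+\kappa$ is coercive and that, uniformly in $\ell$,
\begin{equation}\label{ul}
\|(-\Delta+\kappa)^{-1}G\|_{W^{1,p}_{\rm ul}}\lesssim\|G\|_{W^{-1,p}_{\rm ul}}
\qquad\mbox{if }{\rm supp}\,G\subset\{1/2\le d\le3/2\}.
\end{equation}
This estimate is standard for $\xi_{1}=(-\Delta+1)^{-1}G$. Subtract from the solution the product of $\xi_{1}$ and a cut-off function equal to $1$ for $d\le2$ and to $0$ for $d\ge3$. The remainder has a right-hand side which is supported in $\{d\le3\}$ and is bounded pointwise by a multiple of the norm of $G$.

It therefore suffices to find a uniformly bounded positive supersolution whose image under $-\Delta+\kappa$ is at least $1$ on $\{d\le3\}$. This also proves coercivity. Under (D), take $16-(4-d)_{+}^{2}$. Under (N), take $\mathsf B(d)$ with $b=1$, modified to be constant for $d\ge\ell^{-1/2}$. Both work because $\Delta d=O(\ell)$.

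The pull-back in Lemma \ref{Tlem} changes the operator only in $\{1/2\le d\le3/2\}$. By \eqref{ul}, the Neumann series converges on a ball of $C^{1}(\Gamma)$ whose radius is independent of $\ell$. On a smaller ball, $\zeta_{h}$ is uniformly bounded, and so are $\cT$, $\cT'$ and $\cT''$. Coercivity persists there, since the operator stays invertible.

\emph{Step 3: slowly varying graphs.} If $\ell\to0$ and $\|\nabla h\|_{\infty}\to0$ in this ball, then
\begin{equation}\label{slow}
\cT(h)-\mathsf z(1-h)\to0\quad\mbox{uniformly on }\Gamma .
\end{equation}
Indeed, around any sequence of points of $\Gamma$, a subsequence of $\zeta_{h}$ converges locally uniformly to a bounded solution of a flat problem. Step 1 identifies the limit. Under (D) the convergence is in $C^{1}$ near the boundary, so $|\partial_{\nu}\zeta_{h}|\to q$ uniformly.

Apply \eqref{slow} to $h=0$ and $h=s\eta$, use the bound on $\cT''$, and let $s\to0$ after $\ell\to0$. We obtain
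\begin{equation}\label{slow2}
\|\cT'(0)\eta+n_{0}\eta\|_{\infty}\to0\qquad\mbox{if }\|\eta\|_{\infty}\le1,\ \|\nabla\eta\|_{\infty}\to0 .
\end{equation}

\emph{Step 4: existence.} Choose $K=-\ell^{1/2}\,{\rm sgn}\,n_{0}$ and $\mu=-K\mathsf z(1)$, and put $L=\ell^{-1/4}$. Let $\|h\|_{(j)}$ be the $W^{j,p}_{\rm ul}$ norm of $h$ after $\Gamma$ has been shrunk by the factor $1/L$. Thus $\|h\|_{\infty}+L\|\nabla h\|_{\infty}\lesssim\|h\|_{(2)}$. The shrunk surfaces have uniformly bounded geometry. So the usual resolvent estimate for the Laplacian holds uniformly:
\begin{equation}\label{res}
\|\eta\|_{(2)}+|\Lambda|\,\|\eta\|_{(0)}\lesssim\|(-\sigma L^{2}\Delta_{\Gamma}+|n_{0}|+\Lambda)\eta\|_{(0)}\qquad(\re\Lambda\ge0).
\end{equation}
Let $H(h)$ be the mean curvature of $\Gamma_{h}$ and set $\mathcal F(h)=L^{2}(\sigma H(h)+\mu+K\cT(h))$. Since $L^{2}H(0)=O(\ell^{1/2})$, \eqref{slow} gives $\|\mathcal F(0)\|_{(0)}\to0$. The curvature of $\Gamma$ is $O(\ell)$ and $\|\nabla h\|_\infty\lesssim L^{-1}\|h\|_{(2)}$. Therefore \eqref{slow2} and the bound on $\cT''$ give, for small $\|h\|_{(2)}$,
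\begin{equation}\label{DF}
\|\mathcal F'(h)\eta-(-\sigma L^{2}\Delta_{\Gamma}+|n_{0}|)\eta\|_{(0)}\lesssim(\|h\|_{(2)}+o(1))\|\eta\|_{(2)}.
\end{equation}
The contraction principle yields a zero $h$ of $\mathcal F$ with $\|h\|_{(2)}\to0$. The surface $\Gamma_{h}$ is smooth, as in Lemma \ref{persist}.

\emph{Step 5: stability.} Let $n_{h}$ be the normal of $\Gamma_{h}$, so that $n\cdot n_{h}=1+o(1)$. Since $\mathcal F(h)=0$, tangential displacements do not contribute to $\mathcal F'(h)$. Hence $\mathcal F'(h)\eta=L^{2}\cL((n\cdot n_{h})\eta)$, where $\cL$ belongs to $\Gamma_{h}$. An eigenvalue of $\cL$ with nonpositive real part would give $\eta\ne0$ and $\re\Lambda\ge0$ with $\mathcal F'(h)\eta+\Lambda(n\cdot n_{h})\eta=0$. This contradicts \eqref{res} and \eqref{DF}.

For the last assertion of (i), note that $K=-\ell^{1/2}$ under (D). We take $\kappa_{+}=\ell^{1/2}/2$ and $\kappa_{-}=\ell^{1/2}$. The relation $K=2(\kappa_{+}-\kappa_{-})$ is invariant under dilation.
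\end{proof}

\begin{rem}\rm
The territories need not be thin. Under (D), let $\Omega=B_{R}$, $\Omega_{-}=B_{r}$ and $\kappa=0$. On spherical harmonics of degree $j$, separation of variables shows that $\cN$ acts as $-q(e_{j}-H)/(e_{j}+j/r)$. Here $e_{j}$ is the Dirichlet-to-Neumann eigenvalue of the shell at its inner boundary; it increases with $j$ and behaves like $j/r$. If $e_{0}>H$, the sphere is thus stable for large $-K$, with $\mu$ determined by \eqref{FB}. In a disc this allows every $r\in(R/e,R)$.
\end{rem}

\section{Construction of segregated steady-states}
In this section and the next, the hypotheses of Theorem \ref{pert} are in force. Put $\theta=1/|\log\eps|$, so that $|A-1|+|\rho-1|\lesssim\theta$.

\subsection{Change of variables}
Take $\rho b_{1}u/a_{1}$ and $c_{2}v/a_{2}$ as new unknowns, again called $u$ and $v$. By \eqref{coef}, the system becomes
\begin{equation}\label{sys}
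\tau_{1}\dot u=\Delta P_{1}+f,\qquad \tau_{2}\dot v=\Delta P_{2}+g,
\end{equation}
where $\tau_{1}=A/a_{1}$, $\tau_{2}=1/a_{2}$ and
\begin{align*}
P_{1}&=\eps^{2}u+\gamma uv,& f&=Au\bigl(1-u/\rho-(1+k_{-})v\bigr),\\
P_{2}&=\eps^{2}v+\gamma uv,& g&=v\bigl(1-v-(1+k_{+})u/\rho\bigr).
\end{align*}
We use $w=u-v$ and $z=\min\{P_{1},P_{2}\}$. Conversely, for $w\in\R$ and $z\ge0$, let $m\ge0$ solve $m(\eps^{2}+\gamma|w|+\gamma m)=z$. Then
$$
u=w_{+}+m,\quad v=w_{-}+m,\quad P_{1}=z+\eps^{2}w_{+},\quad P_{2}=z+\eps^{2}w_{-},
$$
where $w_\pm=\max\{\pm w,0\}$. The quantity $D:=\eps^{2}+\gamma(u+v)$ satisfies
$$
D^{2}=(\eps^{2}+\gamma|w|)^{2}+4\gamma z,\qquad m\asymp z/D,\qquad m_{z}=1/D,\qquad |m_{w}|=\gamma m/D .
$$
Write $F(w,z)=f-g$. Suppose that $w\in W^{2,p}$ has a regular zero set, so that $\Delta w_{+}=1_{\{w>0\}}\Delta w+|\nabla w|\delta_{\{w=0\}}$. Then the stationary problem is equivalent to
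\begin{equation}\label{wz}
\eps^{2}\Delta w+F(w,z)=0,\qquad
-\Delta z=\eps^{2}|\nabla w|\,\delta_{\{w=0\}}+g\,1_{\{w>0\}}+f\,1_{\{w<0\}} .
\end{equation}

Let $F_{0}(w)=\rho^{-2}w(1-w/\rho)$ for $w\ge0$ and $F_{0}(w)=w(1+w)$ for $w\le0$. The function
$$
W(r)=\rho\,\Theta(r/\rho)\quad(r\ge0),\qquad W(r)=\Theta(r)\quad(r\le0)
$$
solves $W''+F_{0}(W)=0$ and connects $-1$ to $\rho$. It satisfies $W'(0)=q$, and $|W''|+|W'''|\lesssim W'\lesssim e^{-|r|/2}$. Put $\sigma_{\eps}=\int W'^{2}$, $R=F-F_{0}$ and
\begin{equation}\label{B}
\begin{split}
B(u,v)&:=f_{u}+f_{v}-g_{u}-g_{v}\\
&\phantom{:}=A-1-2w+(k_{+}-k_{-}+O(\theta))(u+v).
\end{split}
\end{equation}

\begin{lem}\label{Rlem}
For $|w|\le2$ and $0\le z\lesssim\eps$, we have $R_{z}=B/D$ and
$$
|R|\lesssim\eps+\theta m,\qquad |R_{w}|\lesssim\eps+m+\theta m/D,\qquad
|\partial_{z}^{j}R|\lesssim(\theta+D)D^{1-2j}\quad(j\ge1).
$$
Moreover, $\Phi_{\eps}(\zeta):=\eps^{-1}\int_{-1}^{\rho}R(w,\eps\zeta)\,dw$ converges to $\mu+K\zeta$ in $C^{\infty}_{\rm loc}(0,\infty)$.
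\end{lem}

\begin{proof}
Since $f-g$ is quadratic, $R=6\mu\eps F_{0}(w_{+})+mB(w_{+},w_{-})+cm^{2}$ with a bounded constant $c$. This gives the estimates, and also $\Phi_{\eps}(0)=\mu$. For $\zeta>0$ we have $\int_{-1}^{\rho}dw/D=|\log\eps|/\gamma+O(1)$. Hence \eqref{B} and \eqref{coef} yield
$$
\Phi_{\eps}'(\zeta)=\int_{-1}^{\rho}\frac{B}{D}\,dw=\frac{(A-1)|\log\eps|+2(k_{+}-k_{-})}{\gamma}+o(1)\to K .
$$
On bounded intervals $|\Phi_{\eps}'|\lesssim1+|\log\zeta|$, so $\Phi_{\eps}(\zeta)\to\mu+K\zeta$. For $j\ge2$, the last estimate of the lemma gives $\Phi_{\eps}^{(j)}=O(\theta)$ locally uniformly.
\end{proof}

We apply Lemma \ref{persist} to $(\sigma/\sigma_{\eps})\Phi_{\eps}$, with $\kappa_{+}^{\eps}=k_{+}/(\gamma\rho)$ and $\kappa^{\eps}_{-}=Ak_{-}/\gamma$. \emph{From now on $\Gamma,\zeta,\kappa,\cT,\cN$ and the coordinates $(y,t)$ refer to the resulting solution.} They converge smoothly to the original ones. We have
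\begin{equation}\label{FBe}
\sigma_{\eps}H+\Phi_{\eps}(\zeta)=0\quad\mbox{on }\Gamma,
\end{equation}
and $\cL_{\eps}:=-\sigma_{\eps}(\Delta_{\Gamma}+|\II|^{2})+\Phi_{\eps}'(\zeta)\cN$ has a uniformly bounded inverse.

\subsection{Approximate solutions and linear theory}
Let $D_{0}(r)=|W(r)|+\sqrt\eps$. For $y\in\Gamma$ put $G(r,y)=-H(y)W'-\eps^{-1}R(W,\eps\zeta(y))$. By \eqref{FBe}, $\int GW'\,dr=0$. Define
$$
V(r,y)=W'(r)\int_{0}^{r}\frac{1}{W'(r')^{2}}\int_{-\infty}^{r'}GW'\,dr''\,dr' ,
$$
which solves $V_{rr}+F_{0}'(W)V=G$. By Lemma \ref{Rlem}, $G$ and its $y$-derivatives are $O(1+\theta/D_{0})$. So they are bounded in $L^{1}$ on unit intervals. For $r'>0$ we write the inner integral as $-\int_{r'}^{\infty}$. In either case it is $O(W'(r'))$, because $W'$ is comparable to an exponential on each half-line. Therefore
\begin{equation}\label{V}
|V|\lesssim|W|,\qquad |V_{r}|\lesssim1,\qquad |V_{rr}|\lesssim1+\theta/D_{0},
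\end{equation}
and the same bounds hold for the $y$-derivatives of $V$.

Let $\|h\|_{W^{2,p}(\Gamma)}\le\eps^{2/3}$. Put $r=(t-h(y))/\eps$ in the tube, and $r=\pm\infty$ in the rest of $\Omega_{\pm}$. Define
$$
w_{h}=\chi(t)\bigl(W(r)+\eps V(r,y)\bigr)+(1-\chi(t))\,w_{\rm out}.
$$
Here $w_{\rm out}=-1$ in $\Omega_{-}$. In $\Omega_{+}$, $w_{\rm out}=\rho$ under (N), and $w_{\rm out}=\chi(d)W(d/\eps)+(1-\chi(d))\rho$ under (D). We also set
$$
Z=\chi(2t)W'(r),\qquad \langle\phi\rangle(y)=\frac1\eps\int\phi Z\,dt,\qquad
\|\phi\|_{\eps}^{2}=\eps^{2}\|\nabla\phi\|^{2}+\|\phi\|^{2}.
$$

\begin{lem}\label{coer}
For $\phi\in\cH$, the form $Q_{0}(\phi)=\int\eps^{2}|\nabla\phi|^{2}-F_{0}'(w_{h})|\phi|^{2}$ satisfies
$$
Q_{0}(\phi)\ge-o(1)\|\phi\|_{\eps}^{2},\qquad
Q_{0}(\phi)+\eps\int_{\Gamma}|\langle\phi\rangle|^{2}\ge c\|\phi\|_{\eps}^{2},
$$
with $c>0$ independent of $\eps$ and $h$.
\end{lem}

\begin{proof}
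The operator $-\partial_{r}^{2}-1+2|\Theta|$ on $\R$ has essential spectrum $[1,\infty)$, and $\Theta'>0$ is in its kernel. It is therefore nonnegative, and coercive on the orthogonal complement of $\Theta'$. In particular it is coercive on odd functions, that is, on $H^{1}_{0}(0,\infty)$.

Use a quadratic partition of unity with gradients $O(\eps^{-1/2})$, subordinate to $\{|t|<2\sqrt\eps\}$, $\{d<2\sqrt\eps\}$ and $\{|t|>\sqrt\eps,\ d>\sqrt\eps\}$. The localization error is $O(\eps)\|\phi\|^{2}$. On the first set, $J=1+o(1)$ and $F_{0}'(w_{h})=1-2|\Theta(r)|+o(1)$. We discard the tangential gradient and apply the one-dimensional facts on each normal line. Under (D) the second set is treated in the same way. Elsewhere $F_{0}'(w_{h})\le-1/2$. Since $F_{0}'(w_{h})$ is bounded, the $L^{2}$ lower bound also controls $\eps^{2}\|\nabla\phi\|^{2}$.
\end{proof}

Introduce the weight $\varpi(x)=\eps^{1/6}+{\rm dist}(x,\Gamma)$ and the norms
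$$
[\phi]_{j}=\sup_{x\in\Omega}\varpi(x)^{-1}\|\phi(x+\eps\,\cdot)\|_{W^{j,p}(B_{1}\cap\,\eps^{-1}(\Omega-x))}.
$$
Then $|\phi|+\eps|\nabla\phi|\lesssim\varpi[\phi]_{2}$.

\begin{lem}\label{lin}
For $E\in L^{p}(\Omega)$, the equation
$$
-\eps^{2}\Delta\phi-F_{0}'(w_{h})\phi+J^{-1}Z\langle\phi\rangle=E
$$
with the boundary condition has a unique solution, and $[\phi]_{2}\le C[E]_{0}$.
\end{lem}

\begin{proof}
The associated form is the coercive one of Lemma \ref{coer}, so the solution exists and is unique. Test the equation with $e^{-2\delta|x-x_{0}|/\eps}\phi$. Conjugation by the weight $e^{-\delta|x-x_{0}|/\eps}$ changes the form by $O(\delta)\|\cdot\|_{\eps}^{2}$. For the nonlocal term this uses the exponential decay of $Z$ in $r$. We fix a small $\delta$ and note that $\varpi(x)\le\varpi(x_{0})(1+|x-x_{0}|/\eps)$. This gives
$$
\eps^{-N/2}\|\phi\|_{L^{2}(B_{\eps}(x_{0})\cap\Omega)}\le C\varpi(x_{0})[E]_{0}.
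$$
The map $\phi\mapsto J^{-1}Z\langle\phi\rangle$ is bounded in the analogue of $[\,\cdot\,]_{0}$ for every Lebesgue exponent. Finitely many applications of local elliptic estimates \cite{GT} at scale $\eps$ finish the proof.
\end{proof}

\subsection{The fixed point argument}
For a constant $M$, let $\mathcal K$ be the set of $(h,\phi,z)$ such that $\phi$ satisfies the boundary condition and
$$
\|h\|_{W^{2,p}}\le\eps^{2/3},\qquad [\phi]_{2}\le M\eps,\qquad \|z\|_{W^{1,p}}\le1,\qquad
|z/\eps-\zeta|\le\min\{M\eps^{2/3},\zeta/2\}.
$$
It is a compact convex subset of $C^{1}(\Gamma)\times C^{1}(\overline\Omega)\times C(\overline\Omega)$.

\begin{prop}\label{exist}
If $M$ is large and $\eps$ is small, there is $(h,\phi,z)\in\mathcal K$ such that $w=w_{h}+\phi$ and $z$ solve \eqref{wz}. The corresponding $(u,v)$ is a smooth positive steady-state of \eqref{sys}.
\end{prop}

\begin{proof}
We define a map $(h,\phi,z)\mapsto(\hat h,\hat\phi,\hat z)$ on $\mathcal K$. Constants called $C$ are independent of $M$, while $\lesssim$ and $o(1)$ may depend on it. Put $w=w_{h}+\phi$.

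In the tube we have $z\asymp\eps$, $D\asymp D_{0}$ and $m\asymp\eps/D_{0}$. Under (D), for $d\le2\delta_{0}$ we have
\begin{equation}\label{wall}
w=(1+O(\eps))W(d/\eps),\qquad z\le C\eps d,\qquad m\le C(\eps^{2}+\eps d).
\end{equation}
In the rest of $\Omega$, $|w|\asymp1$ and $m\le C\eps$.

\emph{Step 1: the new $z$.} By \eqref{V} and the bound on $\phi$, the zero set of $w$ in $\Omega$ is a graph $\Gamma_{h'}$ with $\|h'-h\|_{C^{1}}\lesssim\eps$. On it, $\eps|\nabla w|=q+O(\eps)$. Put $\kappa'=\kappa_{\pm}$ on $\{\pm w>0\}$. Let $\hat z$ solve, with the boundary condition,
$$
-\Delta\hat z+\kappa'\hat z=\eps^{2}|\nabla w|\delta_{\{w=0\}}+E_{2},\qquad
E_{2}:=\kappa'z+g\,1_{\{w>0\}}+f\,1_{\{w<0\}} .
$$
The choice of $\kappa^{\eps}_{\pm}$ gives $|E_{2}|\lesssim m(|w-\rho|+m+\eps^{2})$ where $w>0$, and the same with $|w+1|$ where $w<0$. Together with \eqref{wall}, this yields
$$
|E_{2}|\lesssim\eps^{2}+\eps D_{0}^{-1}e^{-|r|/2}.
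$$
The last term has integral $O(\eps^{2}|\log\eps|)$ in $t$. The trace inequality on the level sets of $r$ gives $\|E_{2}\|_{W^{-1,p}}\lesssim\eps^{2}|\log\eps|$. Hence
$$
\|\hat z/\eps-\zeta_{h'}\|_{W^{1,p}}\lesssim\eps|\log\eps| .
$$
By Lemma \ref{Tlem} and the embedding $W^{1,p}\subset C^{3/4}$,
\begin{equation}\label{zhat}
\|\hat z/\eps-\zeta\|_{\infty}\le C\eps^{2/3},\qquad
|\hat z/\eps-\cT(h)(y)|\lesssim\eps^{3/4}(1+|r|)\ \mbox{ in the tube}.
\end{equation}
Away from $\Gamma$, the Laplacian of $\hat z/\eps-\zeta$ is $O(\eps^{2/3})$. So this difference is $O(\eps^{2/3})$ in $C^{1}$ there, up to $\partial\Omega$. Hopf's lemma for $\zeta$ now gives $|\hat z/\eps-\zeta|\le\zeta/2$. Thus $\hat z$ satisfies the constraints of $\mathcal K$ if $M\ge C$.

\emph{Step 2: the new $\phi$.} Define $E$ by
$$
\eps^{2}\Delta w+F(w,z)=\eps^{2}\Delta\phi+F_{0}'(w_{h})\phi+E,
$$
and let $\hat\phi$ be given by Lemma \ref{lin}. For $|t|\ge\delta_{0}$, Lemma \ref{Rlem} and \eqref{wall} give $|E|\le(C+o(1))\eps$, up to a term $O(\eps^2|\nabla^2h|)$.

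For $|t|\le\delta_{0}$, we use $\eps^{2}|\nabla r|^{2}=1+|\nabla h|^{2}$, $\eps\Delta r=H_{t}-\Delta h$ and the equations for $W$ and $V$. They give
\begin{equation}\label{E}
E=|\nabla h|^{2}W''+\eps(H_{t}-H-\Delta h)W'+R(W,z)-R(W,\eps\zeta(y))+E_{1},
\end{equation}
\begin{equation}\label{E1}
|E_{1}|\lesssim\eps^{11/6}+\eps^{2}|\nabla^{2}h|+\frac{\eps^{2}}{D_{0}}+\Bigl(\frac{\theta\eps}{D_{0}^{2}}+\frac{\eps}{D_{0}}\Bigr)|\phi| .
\end{equation}
The error $E_{1}$ has three sources.
\begin{itemize}
\item The remaining terms of $\eps^{3}\Delta V$ are bounded by \eqref{V}.
\item The difference $R(w,z)-R(W,z)$ is bounded by Lemma \ref{Rlem} and $|w-W|\lesssim\eps D_{0}+|\phi|$.
\item The Taylor remainder of $F_{0}$ is $O(\eps^2)$, apart from the effect of the jump $O(\theta)$ of $F_{0}'$ at $0$. Since $w_{h}$ and $W$ have the same sign, the jump matters only where $|w_{h}|\le|\phi|$. There it contributes $O(\theta|\phi|)$, and $D_{0}^{2}\asymp\eps$.
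\end{itemize}

We have $|t|/D_{0}\le C\varpi$ and $|z-\eps\zeta(y)|\le M\eps^{5/3}+C\eps|t|$. Hence
$$
|R(W,z)-R(W,\eps\zeta(y))|\le C(1+\theta/D_{0})(M\eps^{5/3}+\eps|t|)\le(C+o(1))\eps\varpi .
$$
The scaled $L^{p}$ norm of $\nabla^{2}h$ on a ball of radius $\eps$ is $O(\eps^{2/3-1/4})$. So all other terms in \eqref{E} are $o(\eps)$ in $[\,\cdot\,]_{0}$. Therefore $[\hat\phi]_{2}\le(C+o(1))\eps\le M\eps$ if $M$ is large.

\emph{Step 3: the new $h$.} Put
$$
\mathcal M=\langle\eps^{2}\Delta w+F(w,\hat z)\rangle-\eps^{2}\Delta_{\Gamma}\langle\phi\rangle,\qquad
\hat h=h-\eps^{-1}\cL_{\eps}^{-1}\mathcal M .
$$
We claim that
\begin{equation}\label{M}
\mathcal M=\eps\cL_{\eps}h+o(\eps^{5/3})\quad\mbox{in }L^{p}(\Gamma).
\end{equation}
This implies $\|\hat h\|_{W^{2,p}}=o(\eps^{2/3})$. On the support of $Z$ we have $|t|\lesssim\eps^{2/3}(1+|r|)$ and $\varpi\lesssim\eps^{1/6}(1+|r|)$. Powers of $|r|$ are absorbed by the decay of $Z$.

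Consider first $\langle\eps^{2}\Delta\phi+F_{0}'(w_{h})\phi\rangle-\eps^{2}\Delta_{\Gamma}\langle\phi\rangle$. Write $\Delta=\partial_{t}^{2}+H_{t}\partial_{t}+\Delta_{t}$, where $\Delta_t$ is the Laplacian of the level set of $t$. Integrate $\partial_{t}^{2}$ by parts and use $W'''+F_{0}'(W)W'=0$. Up to exponentially small errors, what remains is bounded by the integral over $r$ of $W'$ times
$$
\eps|\phi|+\eps^{2}|\nabla\phi|+\eps^{2}|t||\nabla^{2}\phi|+\eps|\nabla h||\nabla\phi|+(|\nabla h|^{2}+\eps|\nabla^{2}h|)|\phi| .
$$
This is $O(\eps^{11/6})$ in $L^{p}(\Gamma)$.

Next consider $\langle E\rangle$, with $\hat z$ in place of $z$ in \eqref{E}. Since $\int W'W''=0$, the first term contributes $O(\eps^{2})$. The second gives $-\eps\sigma_{\eps}(\Delta_{\Gamma}h+|\II|^{2}h)+O(\eps^{2})$. We have $\int|R_{z}|(1+|r|)W'dr\lesssim1$. So by \eqref{zhat}, the terms with $R$ give
$$
\eps\{\Phi_{\eps}(\cT(h))-\Phi_{\eps}(\zeta)\}+O(\eps^{7/4})=\eps\Phi_{\eps}'(\zeta)\cN h+O(\eps^{7/4}).
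$$
Finally, $\int D_{0}^{-2}(1+|r|)W'dr\lesssim\eps^{-1/2}$. Hence \eqref{E1} gives $\langle E_{1}\rangle=O(\theta\eps^{5/3})$. This proves \eqref{M}.

\emph{Step 4: conclusion.} The map sends $\mathcal K$ into itself. It is continuous for fixed $\eps$. Indeed, a convergent sequence in $\mathcal K$ converges weakly in the Sobolev norms. The second derivatives of $h$ and $\phi$ enter only linearly, with bounded coefficients which converge almost everywhere. The graph $h'$ converges in $C^{1}$.

Schauder's theorem gives a fixed point. There the second equation of \eqref{wz} holds, and
$$
\eps^{2}\Delta w+F(w,z)=J^{-1}Z\langle\phi\rangle,\qquad \mathcal M=0 .
$$
These identities imply $\eps^{2}\Delta_{\Gamma}\langle\phi\rangle=\langle J^{-1}Z\rangle\langle\phi\rangle$. Since $\langle J^{-1}Z\rangle>0$, we get $\langle\phi\rangle=0$. So \eqref{wz} holds, and $-\Delta P_{1}=f$, $-\Delta P_{2}=g$.

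The Jacobian of $(u,v)\mapsto(P_{1},P_{2})$ is $\eps^{2}D>0$. Hence $(u,v)$ is smooth and satisfies the boundary condition. It is positive because $z>0$ in $\Omega$.
\end{proof}

Since $w=w_{h}+O(\eps)$, $m\lesssim\sqrt\eps$ and $z=\gamma uv+\eps^{2}m$, this solution has the limiting behavior stated in Theorem \ref{pert}.

\section{Stability}
\subsection{The linearized problem}
Let $(u,v)$ be the solution of Proposition \ref{exist}. An eigenfunction $(\xi_{1},\xi_{2})$ with eigenvalue $\lambda$ satisfies
\begin{equation}\label{ev}
\lambda\tau_{1}\xi_{1}=\Delta\psi_{1}+f_{u}\xi_{1}+f_{v}\xi_{2},\qquad
\lambda\tau_{2}\xi_{2}=\Delta\psi_{2}+g_{u}\xi_{1}+g_{v}\xi_{2},
\end{equation}
where $\psi_{i}=\partial_uP_{i}\,\xi_{1}+\partial_vP_{i}\,\xi_{2}$. We choose variables in which the coupling through $\lambda$ is almost triangular. Put $\omega_{0}=\tau_{1}u/(\tau_{1}u+\tau_{2}v)$. Let $\omega=\omega_{0}$ under (N), and $\omega=\chi(d)+(1-\chi(d))\omega_{0}$ under (D). Define
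$$
\varphi=\xi_{1}-\xi_{2},\qquad \psi=\omega\psi_{2}+(1-\omega)\psi_{1},\qquad \omega_{*}=(\gamma u+\eps^{2}\omega)/D\in[0,1].
$$
Then $\psi_{1}-\psi_{2}=\eps^{2}\varphi$ and
\begin{equation}\label{xi}
\xi_{1}=\omega_{*}\varphi+\psi/D,\qquad \xi_{2}=(\omega_{*}-1)\varphi+\psi/D .
\end{equation}
Take the difference of the equations \eqref{ev}, and their combination with weights $1-\omega$ and $\omega$. For all $\xi\in\cH$ we obtain
\begin{align}
Q(\varphi,\xi)+\lambda\int\Bigl(\tau_{*}\varphi+\frac{\tau_{1}-\tau_{2}}{D}\psi\Bigr)\xi&=\int\frac{B}{D}\psi\xi,\label{I}\\
\int(\nabla\psi\cdot\nabla\xi+\mathfrak k\psi\xi)+\lambda\int\Bigl(\mathfrak d\varphi+\frac{\tau}{D}\psi\Bigr)\xi&=\Sigma(\varphi,\xi).\label{II}
\end{align}
The bilinear forms are
$$
Q(\varphi,\xi)=\int\eps^{2}\nabla\varphi\cdot\nabla\xi-\mathfrak a\varphi\xi,\qquad
\Sigma(\varphi,\xi)=\int\eps^{2}\nabla\omega\cdot(\xi\nabla\varphi-\varphi\nabla\xi)+\mathfrak c\varphi\xi ,
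$$
and the real coefficients are
\begin{align*}
\tau_{*}&=\tau_{1}\omega_{*}+\tau_{2}(1-\omega_{*}),\qquad \tau=\tau_{1}(1-\omega)+\tau_{2}\omega,\\
\mathfrak a&=(f_{u}-g_{u})\omega_{*}-(f_{v}-g_{v})(1-\omega_{*}),\\
\mathfrak c&=((1-\omega)f_{u}+\omega g_{u})\omega_{*}-((1-\omega)f_{v}+\omega g_{v})(1-\omega_{*}),\\
\mathfrak d&=\tau_{1}(1-\omega)\omega_{*}-\tau_{2}\omega(1-\omega_{*}),\\
\mathfrak k&=-\{(1-\omega)(f_{u}+f_{v})+\omega(g_{u}+g_{v})\}/D .
\end{align*}
The pair $(\partial_{j}u,\partial_{j}v)$ solves the equations \eqref{ev} with $\lambda=0$. It corresponds to $(\varphi,\psi)=(\partial_{j}w,Y_{j})$, where
$$
Y:=\omega\nabla P_{2}+(1-\omega)\nabla P_{1}.
$$
Let $\Omega^{\circ}=\Omega$ under (N) and $\Omega^{\circ}=\{d\ge\delta_{0}/2\}$ under (D). In $\Omega^\circ$ we have $D\asymp u+v\asymp D_{0}$ and $uv\asymp\eps$. We will often use
\begin{equation}\label{ints}
\int D_{0}^{-j}e^{-|r|/2}dt\lesssim\eps^{(3-j)/2}\quad(j\ge2),\qquad \int D_{0}^{-1}e^{-|r|/2}dt\lesssim\eps|\log\eps| .
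\end{equation}

\begin{lem}\label{coeflem}
\begin{enumerate}[{\rm (i)}]
\item $\mathfrak a=F_{0}'(w_{h})+o(1)$ uniformly. Thus Lemma \ref{coer} holds for $Q(\varphi,\bar\varphi)$.
\item In $\Omega^{\circ}$, $|Y|\lesssim\eps|\log\eps|$. Also $\sup_{y}\int_{|t|<2\delta_{0}}|Y/\eps-\nabla\zeta|^{2}dt\to0$.
\item In $\Omega^{\circ}$, $|\nabla w-\eps^{-1}W'(r)n|\lesssim\eps^{-1/3}e^{-|r|/2}+1$. For $\sqrt\eps\le|t|\le2\delta_{0}$, $|\nabla w|\lesssim\eps|\log\eps|$.
\item $|\nabla\omega|\lesssim D_{0}^{-3}e^{-|r|/2}+\eps|\log\eps|$. In the tube,
$$
|\nabla_{\parallel}\omega|\lesssim\eps^{2/3}D_{0}^{-3}e^{-|r|/2}+\eps|\log\eps| .
$$
\item In $\Omega^{\circ}$, $|\mathfrak c|\lesssim\eps/D_{0}^{2}$. Where $\omega=\omega_{0}$, $|\mathfrak d|\lesssim\eps^{3}/D_{0}^{3}$. Everywhere, $|\mathfrak d|\sqrt D\lesssim\eps$. Under {\rm (D)}, for $d\le2\delta_{0}$ we have $|\mathfrak c|\lesssim\eps+\eps^{3}/d$ and $1/D\lesssim1+\eps/d$.
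\item For $\psi\in\cH$, $\|\psi/D\|\lesssim\|\psi\|_{H^{1}}$ and $\int|\mathfrak k-\kappa||\psi|^{2}=o(1)\|\psi\|_{H^{1}}^{2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both $v\omega_{*}$ and $u(1-\omega_{*})$ are at most $m+\eps^{2}/\gamma$. Inserting the derivatives of $f$ and $g$ gives $\mathfrak a=1-2|w|+o(1)$.

(ii) For $d\ge\delta_0/4$, or everywhere under (N), we have $|P_{i}|\lesssim\eps$ and $|\Delta P_{i}|\lesssim e^{-|r|/2}+\eps$. The integral of $|x-x'|^{1-N}$ over a level set of $r$ grows at most logarithmically as $x$ approaches that set. The Newtonian potential therefore gives
$$
|\nabla P_{i}|\lesssim\eps\bigl(1+|\log(\eps+|t-h|)|\bigr)
$$
in the tube, and $|\nabla P_{i}|\lesssim\eps$ in the rest of $\Omega^{\circ}$. So $|Y/\eps|^{2}$ is uniformly integrable in $t$. Away from $\Gamma$ in the tube, $\nabla P_{i}/\eps-\nabla\zeta\to0$ uniformly, by Step 1 of the last proof.

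(iii) The first bound follows from $w=w_{h}+\phi$ and \eqref{V}. On $\{\sqrt\eps/2\le|t|\le3\delta_{0}\}$ we have $|\nabla w|\lesssim1$, $\mathfrak a\le-1/2$ and
$$
\eps^{2}\Delta\partial_{j}w+\mathfrak a\,\partial_{j}w=-BY_{j}/D=O(\eps|\log\eps|).
$$
The maximum principle gives the second bound, because boundary values decay at scale $\eps$.

(iv) By \eqref{xi}, $v\nabla u-u\nabla v=(v\omega_{*}+u(1-\omega_{*}))\nabla w-wY/D$. The coefficient of $\nabla w$ is $O(\eps/D_{0})$ in $\Omega^\circ$. So each directional derivative satisfies $|\partial\omega_{0}|\lesssim\eps|\partial w|/D_{0}^{3}+|Y|/D_{0}^{2}$. Now use (ii) and (iii). Under (D), note that $\omega=1$ for $d\le\delta_0$, and that $1-\omega_{0}=O(\eps)$ for $\delta_0\le d\le2\delta_0$.

(v) We have $g_{u}=O(v)$ and $f_{v}=O(u)$. In $\Omega^{\circ}$, both $\omega(1-\omega_{*})$ and $(1-\omega)\omega_{*}$ are $O(\eps/D_{0}^{2})$. This bounds $\mathfrak c$. Where $\omega=\omega_{0}$, the definition of $\omega_{0}$ gives $\mathfrak d=\eps^{2}(\tau_{1}-\tau_{2})\omega(1-\omega)/D$.

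Under (D) and for $d\le2\delta_{0}$, we have $|\mathfrak c|+|\mathfrak d|\lesssim v/D+\eps^2$. By \eqref{wall}, $D\gtrsim\eps^{2}+\min\{1,d/\eps\}$ and $v\lesssim\eps d/D$. The remaining bounds follow.

(vi) We have $|\mathfrak k|\lesssim1/D$, and $\mathfrak k-\kappa\to0$ uniformly away from $\Gamma\cup\partial\Omega$. Near $\Gamma$, use \eqref{ints} and the trace inequality. Near $\partial\Omega$, under (D), use (v) and Hardy's inequality. Under (N) the convergence is uniform up to $\partial\Omega$.
\end{proof}

\subsection{Eigenvalues away from the origin}
\begin{lem}\label{large}
Any eigenvalues $\lambda=\lambda_\eps$ with $\re\lambda\ge0$ tend to $0$ as $\eps\to0$.
\end{lem}

\begin{proof}
Put $L=1+|\lambda|$ and
$$
\|\varphi\|_{\lambda}^{2}=\eps^{2}\|\nabla\varphi\|^{2}+L\|\varphi\|^{2},\qquad
|\psi|_{\lambda}^{2}=\|\nabla\psi\|^{2}+L\int|\psi|^{2}/D .
$$
The one-dimensional Sobolev inequality in the tube gives
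\begin{equation}\label{trace}
\int_{\Gamma}\sup_{t}|\psi|^{2}\,dy\lesssim\|\psi\|\,\|\psi\|_{H^{1}}\lesssim L^{-1/2}|\psi|_{\lambda}^{2}.
\end{equation}
By Lemma \ref{coeflem} and \eqref{ints}, we have $\sup|\nabla\omega|\lesssim\eps^{-3/2}$. On each normal line, $\int|\nabla\omega|^{2}dt\lesssim\eps^{-3/2}$ and $\int\mathfrak c^{2}dt\lesssim\eps^{3/2}$. Using also Hardy's inequality under (D), we obtain
\begin{equation}\label{Sig}
|\Sigma(\varphi,\xi)|\lesssim\eps^{1/4}L^{-1/4}\|\varphi\|_{\lambda}|\xi|_{\lambda},\qquad
\Bigl|\lambda\int\mathfrak d\varphi\xi\Bigr|\lesssim\eps\|\varphi\|_{\lambda}|\xi|_{\lambda}.
\end{equation}

\emph{Case 1: {\rm (N)} holds, or {\rm (D)} holds and $L\le\eps^{-7/2}$.} Test \eqref{II} with $\bar\psi$. The form $\int|\nabla\psi|^{2}+\mathfrak k|\psi|^{2}$ is coercive by Lemma \ref{coeflem}(vi), and $\re\lambda\ge0$. Hence
$$
|\psi|_{\lambda}\lesssim(\eps^{1/4}L^{-1/4}+\eps)\|\varphi\|_{\lambda}.
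$$
In particular $\varphi\ne0$. Near $\Gamma$ we use either \eqref{ints} and \eqref{trace}, or the bound $D\gtrsim\sqrt\eps$. Near $\partial\Omega$ we use Hardy's inequality. This gives
$$
L^{1/2}\|\psi/D\|\lesssim\Bigl(\min\{1+(\eps L)^{1/4},\,\eps^{-1/4}\}+\eps L^{1/2}\Bigr)|\psi|_{\lambda},
$$
where the term $\eps L^{1/2}$ is absent under (N). Multiplying the two estimates, we find $L^{1/2}\|\psi/D\|\lesssim\eps^{1/4}\|\varphi\|_{\lambda}$. So \eqref{I} with $\xi=\bar\varphi$ becomes
$$
Q(\varphi,\bar\varphi)+\lambda\int\tau_{*}|\varphi|^{2}=O(\eps^{1/4})\|\varphi\|_{\lambda}^{2}.
$$
By Lemma \ref{coer}, $Q_{+}:=Q(\varphi,\bar\varphi)+o(1)\|\varphi\|_{\eps}^{2}$ is nonnegative. Also $\|\varphi\|_{\eps}^{2}\lesssim Q_{+}+\|\varphi\|^{2}$. Since $\re\lambda\ge0$, it follows that
$$
Q_{+}+|\lambda|\|\varphi\|^{2}\le o(1)\bigl(Q_{+}+(1+|\lambda|)\|\varphi\|^{2}\bigr).
$$
Hence $\lambda\to0$.

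\emph{Case 2: {\rm (D)} holds and $L>\eps^{-7/2}$.} We show that this cannot occur. Put $c=\tau_{1}/\tau_{2}$ and $\hat\psi=\psi/(\eps\sqrt D)$. Add \eqref{I} with $\xi=\bar\varphi$ to \eqref{II} with $\xi=c\eps^{-2}\bar\psi$. The result is
\begin{multline}\label{sum}
\lambda\int\mathfrak m+\eps^{2}\|\nabla\varphi\|^{2}+\frac{c}{\eps^{2}}\|\nabla\psi\|^{2}\\
=\int\mathfrak a|\varphi|^{2}+\int\frac BD\psi\bar\varphi+\frac{c}{\eps^{2}}\Bigl(\Sigma(\varphi,\bar\psi)-\int\mathfrak k|\psi|^{2}\Bigr).
\end{multline}
Here $|\mathfrak m|\lesssim|\varphi|^{2}+|\hat\psi|^{2}$ and
$$
\re\mathfrak m=\tau_{*}|\varphi|^{2}+c\tau|\hat\psi|^{2}+\mathfrak e\,\re(\varphi\overline{\hat\psi}),\qquad
\mathfrak e=\frac{(\tau_{1}-\tau_{2})\eps}{\sqrt D}+\frac{c\,\mathfrak d\sqrt D}{\eps}.
$$
We claim that $\mathfrak e^{2}\le3c\tau\tau_{*}$ if $\delta_{0}$ was chosen small. By \eqref{extra} and Step 1 of Proposition \ref{exist}, there is $q'<2q$ such that $z\le q'\eps d$ for $d\le2\delta_{0}$. For $d\ge\delta_{0}$, this and Lemma \ref{coeflem}(v) give $|\mathfrak e|\le C\delta_{0}+o(1)$, with $C$ independent of $\delta_{0}$. The claim follows there.

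For $d\le\delta_{0}$ we have $\omega=1$. In terms of $(\mathsf u,\mathsf v)=\gamma(u,v)/\eps^{2}$,
$$
\mathfrak e^{2}=\frac{(\tau_{1}-\tau_{2}-\tau_{1}\mathsf v)^{2}}{1+\mathsf u+\mathsf v},\qquad
c\tau\tau_{*}\ge\frac{\tau_{1}^{2}(1+\mathsf u)}{1+\mathsf u+\mathsf v}.
$$
As $a_{1}\le a_{2}$, we have $0<\tau_{2}/\tau_{1}\le1+o(1)$. It thus suffices to show that $\mathsf v^{2}\le2\mathsf u$.

Fix a small $c_{0}>0$. For $d\le c_{0}\eps$, \eqref{wall} and $q'<2q$ give $z\le2\eps^{2}w$. This reads $\mathsf v(1+\mathsf u)\le2(\mathsf u-\mathsf v)$, so $\mathsf v\le\min\{2,\mathsf u\}$. For $c_{0}\eps\le d\le\delta_{0}$ we have $\mathsf v^{2}/\mathsf u\le z^{2}/(\gamma\eps^{2}w^{3})\le C\delta_{0}^{2}$. The claim is proved.

Consequently $\re\mathfrak m\gtrsim|\varphi|^{2}+|\hat\psi|^{2}$, and the argument of $\lambda\int\mathfrak m$ stays away from $\pm\pi$. The left side of \eqref{sum} therefore has modulus $\gtrsim\|\varphi\|_{\lambda}^{2}+\eps^{-2}|\psi|_{\lambda}^{2}$. By \eqref{Sig} and Lemma \ref{coeflem}(vi), the right side is at most a multiple of this quantity times
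$$
L^{-1}+\eps+\eps^{-3/4}L^{-1/4}\lesssim\eps^{1/8}.
$$
Thus $\varphi=\psi=0$, a contradiction.
\end{proof}

\subsection{Small eigenvalues}
We now measure the eigenfunction relative to a displacement of the whole steady-state. For $\eta\in C^1(\Gamma)$ write $w_{\eta}=X_{\eta}\cdot\nabla w$. By \eqref{comm}, the pair $(w_{\eta},X_{\eta}\cdot Y)$ satisfies
\begin{equation}\label{T1}
Q(w_{\eta},\xi)-\int\frac BD(X_{\eta}\cdot Y)\xi=\eps^{2}\cC_{\eta}(w,\xi),
\end{equation}
\begin{multline}\label{T2}
\int\bigl(\nabla(X_{\eta}\cdot Y)\cdot\nabla\xi+\mathfrak k(X_{\eta}\cdot Y)\xi\bigr)-\Sigma(w_{\eta},\xi)\\
=\cC_{\eta}(P_{2},\omega\xi)+\cC_{\eta}(P_{1},(1-\omega)\xi)=:\mathcal D_{\eta}(\xi).
\end{multline}

\begin{lem}\label{forms}
For $\eta,\eta'\in C^1(\Gamma)$ and $\xi\in\cH$, the following hold.
\begin{enumerate}[{\rm (i)}]
\item $\eps^{2}|\cC_{\eta}(w,\xi)|\lesssim\eps\|\eta\|_{H^{1}}\|\xi\|_{\eps}$ if $\langle\xi\rangle=0$.
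\item $\eps\,\cC_{\eta}(w,w_{\eta'})=\sigma\int_{\Gamma}(\nabla\eta\cdot\nabla\eta'-|\II|^{2}\eta\eta')+o(1)\|\eta\|_{H^{1}}\|\eta'\|_{H^{1}}$.
\item $\eps^{-1}\mathcal D_{\eta}(\xi)=\cC_{\eta}(\zeta,\xi)+o(1)\|\eta\|_{H^{1}}\|\xi\|_{H^{1}}$.
\item $\int(B/D)\,\xi w_{\eta}=K\int_{\Gamma}\xi\eta+o(1)\|\eta\|\,\|\xi\|_{H^{1}}$.
\item $\eps\int\tau_{*}w_{\eta}w_{\eta'}=\sigma_{*}\int_{\Gamma}\eta\eta'+o(1)\|\eta\|\|\eta'\|$, where $\sigma_{*}=\frac{\sigma}{2}(a_{1}^{-1}+a_{2}^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{coeflem}(iii), $\nabla w-\eps^{-1}Zn$ is bounded in $L^{2}(dt)$ on each normal line. Hence $\eps\nabla w\otimes\nabla w\,dt$ concentrates at $t=0$ with mass $\sigma\,n\otimes n$, uniformly in $y$. Moreover $\tau_{*}\to1/a_{1}$ for fixed $r>0$, and $\tau_{*}\to1/a_{2}$ for fixed $r<0$. This gives (v).

(i) The term with $\nabla\dv X_{\eta}$ is $O(\eps^{3/2})\|\eta\|_{H^{1}}\|\xi\|$. By \eqref{S}, $S_{\eta}\nabla w$ differs from $\eps^{-1}Z\nabla\eta$ by $O(\|\eta\|_{H^{1}})$ in $L^{2}(\Omega)$. Since $tZ/\eps$ is bounded in $L^{2}(dt)$, we may also freeze the metric and $J$ at $t=0$. What is left is
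$$
\eps\int_{\Gamma}\nabla_\Gamma\eta\cdot\int Z\,\nabla_{\Gamma}\xi\,dt\,dy=-\eps\int_{\Gamma}\nabla_\Gamma\eta\cdot\int\xi\,\nabla_{\Gamma}Z\,dt\,dy ,
$$
where we used $\langle\xi\rangle=0$. Finally, $\nabla_{\Gamma}Z$ is $O(\eps^{1/6})$ in $L^{2}(dt)$.

(ii) Write $S=S_{\eta}$ and $X'=X_{\eta'}$, with $(\nabla X')_{ij}=\partial_iX'_j$. Then
$$
S\nabla w\cdot\nabla w_{\eta'}=S\nabla w\cdot(\nabla X')\nabla w+\tfrac12X'\cdot\nabla(S\nabla w\cdot\nabla w)-\tfrac12(X'\cdot\nabla S)\nabla w\cdot\nabla w .
$$
Here $X'\cdot\nabla=\eta'\chi\partial_{t}$ does not differentiate $\eta$. Integrate the middle term by parts. Then $\cC_{\eta}(w,w_{\eta'})$ becomes the integral of a quadratic form in $\nabla w$, with coefficients bounded by $C(|\eta|+|\nabla\eta|)(|\eta'|+|\nabla\eta'|)$.

Near $\Gamma$ we have $Sn=\nabla\eta$, $(\nabla X')n=\nabla\eta'$, $Sn\cdot n=0$ and $\partial_{t}\dv X_{\eta}=-|\nabla^{2}t|^{2}\eta$. So the value of this form at $n$ is $\nabla\eta\cdot\nabla\eta'-|\nabla^{2}t|^{2}\eta\eta'$. This proves (ii).

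(iii) Since $P_{1}-P_{2}=\eps^{2}w$,
$$
\mathcal D_{\eta}(\xi)=\int S_{\eta}Y\cdot\nabla\xi+(\nabla\dv X_{\eta}\cdot Y)\xi-\eps^{2}\int(S_{\eta}\nabla w\cdot\nabla\omega)\xi .
$$
Lemma \ref{coeflem}(ii) handles the first integral. In the second, $S_{\eta}n\cdot n=0$ for $|t|\le\delta_{0}$, so one of the two gradients is tangential there. By Lemma \ref{coeflem}(iii), (iv) and \eqref{ints},
$$
\int(|\nabla_{\parallel}w||\nabla\omega|+|\nabla w||\nabla_{\parallel}\omega|+|\chi'||\nabla w||\nabla\omega|)\,dt\lesssim\eps^{-1/3}.
$$
By \eqref{trace}, the last term of $\mathcal D_\eta(\xi)$ is $O(\eps^{5/3})\|\eta\|_{H^{1}}\|\xi\|_{H^{1}}$.

(iv) Consider the measure $(B/D)\chi\,\partial_{t}w\,J\,dt$ on a normal line. We have $|B/D|\lesssim1+\theta/D_{0}$. By Lemma \ref{coeflem}(iii), the measure differs from $(B/D)W'dr$ by $o(1)$ in total variation. So it is bounded, and its variation in $\{|t|\ge\sqrt\eps\}$ tends to zero. Since $D=\gamma D_{0}+O(\sqrt\eps)$, we have $\int W'D^{-1}dr=|\log\eps|/\gamma+O(1)$. As in Lemma \ref{Rlem}, the total mass tends to $K$. All this is uniform in $y$. Now use $|\xi(y,t)-\xi(y,0)|^{2}\le|t|\int|\partial_{t}\xi|^{2}dt$.
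\end{proof}

\begin{proof}[Proof of Theorem \ref{pert}]
Only the stability remains. Suppose that, along a sequence $\eps\to0$, there are eigenvalues with $\re\lambda\ge0$. By Lemma \ref{large}, $\lambda\to0$. Define
$$
\eta=\frac{\langle\varphi\rangle}{\langle\chi\partial_{t}w\rangle}\in C^1(\Gamma),\qquad
\tilde\varphi=\varphi-w_{\eta},\qquad \tilde\psi=\psi-X_{\eta}\cdot Y .
$$
The denominator is $(\sigma+o(1))/\eps$, and $\langle\tilde\varphi\rangle=0$. Subtracting \eqref{T1} and \eqref{T2} from \eqref{I} and \eqref{II}, we get
\begin{align}
Q(\tilde\varphi,\xi)+\eps^{2}\cC_{\eta}(w,\xi)+\lambda\int\Bigl(\tau_{*}\varphi+\frac{\tau_{1}-\tau_{2}}{D}\psi\Bigr)\xi&=\int\frac BD\tilde\psi\xi,\label{I'}\\
\int(\nabla\tilde\psi\cdot\nabla\xi+\mathfrak k\tilde\psi\xi)+\mathcal D_{\eta}(\xi)+\lambda\int\Bigl(\mathfrak d\varphi+\frac\tau D\psi\Bigr)\xi&=\Sigma(\tilde\varphi,\xi).\label{II'}
\end{align}
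Lemma \ref{coeflem}, \eqref{ints} and \eqref{trace} give
\begin{equation}\label{aux}
\|w_{\eta}\|\lesssim\eps^{-1/2}\|\eta\|,\qquad \|X_{\eta}\cdot Y/D\|\lesssim\eps\|\eta\|,\qquad
\Bigl|\int\mathfrak d\,w_{\eta}\xi\Bigr|\lesssim\eps^{2}\|\eta\|\|\xi\|_{H^{1}}.
\end{equation}
Test \eqref{I'} and \eqref{II'} with the conjugates of $\tilde\varphi$ and $\tilde\psi$, respectively. Lemma \ref{coer}, Lemma \ref{forms}(i), (iii) and \eqref{Sig} yield
\begin{align*}
\|\tilde\varphi\|_{\eps}&\lesssim\eps\|\eta\|_{H^{1}}+|\lambda|\eps^{-1/2}\|\eta\|+\|\tilde\psi\|_{H^{1}},\\
\|\tilde\psi\|_{H^{1}}&\lesssim\eps\|\eta\|_{H^{1}}+\eps^{1/4}\|\tilde\varphi\|_{\eps}.
\end{align*}
In particular $\eta\ne0$. We normalize $\|\eta\|=1$ and put $\Lambda=\lambda/\eps^{2}$. Then
\begin{equation}\label{small}
\|\tilde\varphi\|_{\eps}+\|\psi/D\|\lesssim\eps\|\eta\|_{H^{1}}+\eps^{3/2}|\Lambda|,\qquad
\|\tilde\psi\|_{H^{1}}\lesssim\eps\|\eta\|_{H^{1}}+\eps^{7/4}|\Lambda| .
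\end{equation}

Now take $\xi=w_{\eta'}/\eps$ in \eqref{I'}. By the symmetry of $Q$, \eqref{T1}, \eqref{aux} and Lemma \ref{forms}(i),
$$
|Q(\tilde\varphi,w_{\eta'})|\lesssim\eps\|\eta'\|_{H^{1}}\|\tilde\varphi\|_{\eps}.
$$
The terms containing $\lambda\tilde\varphi$ or $\lambda\psi/D$ are at most a multiple of $\eps^{1/2}|\Lambda|(\|\tilde\varphi\|+\|\psi/D\|)\|\eta'\|$. Since $\eps^{2}\Lambda\to0$, we have $\eps^{3/2}|\Lambda|=o(|\Lambda|^{1/2})$. So \eqref{small} and Lemma \ref{forms} give
\begin{multline}\label{red}
\sigma_{*}\Lambda\int_{\Gamma}\eta\eta'+\sigma\int_{\Gamma}(\nabla\eta\cdot\nabla\eta'-|\II|^{2}\eta\eta')-\frac K\eps\int_{\Gamma}\tilde\psi\eta'\\
=o(1)\bigl(\|\eta\|_{H^{1}}+|\Lambda|^{1/2}\bigr)\bigl(\|\eta'\|_{H^{1}}+|\Lambda|^{1/2}\|\eta'\|\bigr).
\end{multline}
Choose $\eta'=\bar\eta$ and use $\re\Lambda\ge0$ and \eqref{small}. We obtain
$$
|\Lambda|+\|\eta\|_{H^{1}}^{2}\lesssim\|\eta\|_{H^{1}}+o(1)(|\Lambda|+\|\eta\|_{H^{1}}^{2}).
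$$
Hence $\Lambda$ and $\|\eta\|_{H^{1}}$ are bounded, and so are $\|\tilde\psi\|_{H^{1}}/\eps$ and $\|\tilde\varphi\|_{\eps}/\eps$.

Identify the interfaces with their limit and pass to a subsequence. Then $\Lambda\to\Lambda_{0}$, $\eta\rightharpoonup\eta_{0}$ in $H^{1}(\Gamma)$ with $\|\eta_{0}\|=1$, and $\tilde\psi/\eps\rightharpoonup\psi_{0}$ in $\cH$. Divide \eqref{II'} by $\eps$. The terms with $\lambda$ and $\Sigma$ vanish in the limit, by \eqref{aux} and \eqref{Sig}. Lemma \ref{forms}(iii) gives
$$
\int\nabla\psi_{0}\cdot\nabla\xi+\kappa\psi_{0}\xi=-\cC_{\eta_{0}}(\zeta,\xi)\qquad(\xi\in\cH).
$$
By \eqref{N}, $\psi_{0}=-\cN\eta_{0}$ on $\Gamma$. The limit of \eqref{red} is therefore
$$
\cL\eta_{0}=-\sigma_{*}\Lambda_{0}\eta_{0},\qquad \re\Lambda_{0}\ge0 .
$$
This contradicts the stability of the solution of \eqref{FB}.
\end{proof}

\section{Segregation in an arbitrary habitat}
\begin{proof}[Proof of Theorem \ref{main}]
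Interchanging the species interchanges $k_{+}$ and $k_{-}$.

(i) We may assume $a_{1}\le a_{2}$. Theorem \ref{collar}(i) gives a stable solution of \eqref{FB} with $\kappa_{\pm}=0$ which satisfies \eqref{extra}. By Lemma \ref{persist}, it persists with these properties for $\kappa_{\pm}=k_{\pm}/\gamma$ if $\gamma$ is large. Theorem \ref{pert} applies.

(ii) We may assume $k_{-}>0$. Apply Theorem \ref{collar}(ii) and Theorem \ref{pert}.

(iii) Suppose that a family satisfies \eqref{seg}; we drop the index $\eps$. Let $x_{1}$ and $x_{2}$ be minimum points in $\overline\Omega$ of $(d_{1}+\alpha v)u$ and $(d_{2}+\beta u)v$, respectively. The maximum principle and Hopf's lemma, used as in \cite{LN1}, give
$$
a_{1}\le b_{1}u(x_{1})+c_{1}v(x_{1}),\qquad a_{2}\le b_{2}u(x_{2})+c_{2}v(x_{2}).
$$
Since $k_{\pm}<0$, the upper bounds in \eqref{seg} show that $u(x_{1})$ and $v(x_{2})$ stay away from zero. As $uv\to0$, for small $\eps$ we have
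\begin{equation}\label{order}
u(x_{1})>u(x_{2}),\qquad v(x_{2})>v(x_{1}).
\end{equation}
If $\alpha=0$ or $\beta=0$, this already contradicts the choice of $x_{1}$ or $x_{2}$. Otherwise, the two minimality conditions read
$$
\frac{d_{1}}{\alpha}\bigl(u(x_{1})-u(x_{2})\bigr)\le(uv)(x_{2})-(uv)(x_{1})\le\frac{d_{2}}{\beta}\bigl(v(x_{1})-v(x_{2})\bigr),
$$
which again contradicts \eqref{order}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take the solution with $\kappa_{\pm}>0$ and $K=2(\kappa_{+}-\kappa_{-})$ from Theorem \ref{collar}(i). Put $\gamma=\alpha$, $k_{\pm}=\alpha\kappa_{\pm}$ and $a_{1}=a_{2}=1$. Then \eqref{coef} gives $A=1$ and $\rho^{2}=1+6\mu\eps$. Set $a=\eps^{-2}$, multiply the densities by $a$, and rescale time. This turns \eqref{sys} into \eqref{equal} with the stated coefficients. The assertion follows from Theorem \ref{pert}.
\end{proof}

\end{document}
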